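# Bernstein–von Mises theorem without a critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Fisher, Wilks and Bernstein–von Mises (BvM) expansions for an i.i.d. sample of size $n$ and a parameter of dimension $p$, with no relation between $p$ and $n$. The model is only required to have bounded Fisher information and a sub-Gaussian statistic with strongly monotone mean. Errors are measured per coordinate and averaged over the prior. The posterior is shown to be within $\zeta$ of a normal law in relative entropy for all $n$ outside a bounded number of dyadic intervals. This number depends on $\zeta$ and one condition number, and not on $p$. The precision of the normal law is given by a smoothed Fisher information. We also determine when the ordinary Fisher information can be used. For exponential families and for models with an unbiased sub-Gaussian estimator, a criterion involving a single observation is necessary and sufficient.

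*AMS Subject Classification:* Primary 62F15. Secondary 62F12, 62B10.

## 1 Introduction

In a regular model of fixed dimension, the estimation error is nearly linear in the score, the log-likelihood ratio is nearly quadratic in it, and the posterior is nearly normal. Spokoiny (2012, 2013) gave finite sample versions of these three facts and asked for the critical dimension up to which they hold. His BvM theorem requires that $p^3/n$ be small; see also Ghosal (2000). Katsevich (2023) reduced the requirement to $p^2/n$, which cannot be relaxed in general for approximation in total variation. Katsevich and Katsevich (2026) come arbitrarily close to $p\approx n$ with non-Gaussian approximations that use more and more derivatives. Results for $p$ comparable to $n$ concern particular regression models; see Sáenz and Sur (2026). For location families, Gupta, Lee, Price and Valiant (2022) and Gupta, Lee and Price (2023) replace smoothness assumptions by a smoothed Fisher information. Their multivariate estimator needs a sample size that grows with the effective dimension.

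This paper shows that, for errors measured per coordinate, posterior normality needs neither a bound on the dimension nor smoothness of the likelihood. It can fail, but only on a bounded number of scales of the sample size.

The set-up is as follows. A parameter $\theta^*\in\mathbb R^p$ is drawn from a prior $\pi$. Given $\theta^*$, the data $\mathbf Y=(Y_1,\dots,Y_n)$ are i.i.d. with density $f_{\theta^*}$. Let $L(\theta)$ be the log-likelihood, and let $\Pi$ be the posterior, with mean $\bar\theta$ and covariance $\Sigma$. For a suitable matrix $D$ and standardized score $\xi$ we prove

$$
D(\bar\theta-\theta^*)\approx\xi,\qquad 
\Pi\approx N(\theta^*+D^{-1}\xi,\;D^{-2}),
$$

together with a Wilks expansion for the integrated likelihood. The errors are of smaller order than $p$. This accuracy gives the Bayes risk with its exact constant. It also gives, for most coordinates, normality of the marginal posterior in total variation and frequentist validity of credible intervals.

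The statements differ in kind from those of Spokoiny (2013) and do not contain them. They are averaged over the prior, and they assume a correct model. They do not concern the maximum likelihood estimator, and they do not assert closeness of the full posterior in total variation.

Several ideas in the proofs have earlier sources. Le Cam (1970) observed that Lipschitz root densities are differentiable almost everywhere. The principle that a Lipschitz map is nearly affine at most scales is that of quantitative differentiation (Dorronsoro, 1985; Hytönen and Naor, 2016). We apply it along Gaussian localization (Eldan, 2013; El Alaoui and Montanari, 2021). One step uses the information bound on selection bias of Russo and Zou (2016) and Xu and Raginsky (2017).

Section 2 states the results and gives examples. Section 3 contains the proofs. The Appendix lists the standard inequalities used.

## 2 Main results

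We write $|x|$ for the Euclidean norm, $|x|_A^2=x^\top Ax$, and $\|A\|$ for the Frobenius norm. Relative entropy is denoted by $\mathcal K$, mutual information by $\mathcal I$, and differential entropy by $h$. A *dyadic interval* is an interval $[x,2x)$.

### 2.1 Conditions

The sample space is standard Borel and the densities are jointly measurable.

**(H)** For all $\theta,\theta'\in\mathbb R^p$, $\ 2\|\sqrt{f_\theta}-\sqrt{f_{\theta'}}\|_{L^2}\le|\theta-\theta'|$.

By Rademacher's theorem the model is then differentiable in quadratic mean at almost every $\theta$. Its score $s(y,\theta)$ has Fisher information $\mathbb F(\theta)\preceq I$. The second condition ensures identifiability.

**(M)** There are $\kappa\ge1$ and an $\mathbb R^p$-valued statistic $\tau(Y_1)$ with mean $\mu(\theta)$ such that, for all $\theta,\theta',v$,

$$
E_\theta e^{v^\top(\tau-\mu(\theta))}\le e^{\kappa^2|v|^2/2},\qquad 
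\{\mu(\theta)-\mu(\theta')\}^\top(\theta-\theta')\ge|\theta-\theta'|^2 .
$$

Throughout, the prior is

$$
\pi=\nu*N(0,n_0^{-1}I),\qquad n_0\ge1,
$$

where $\nu$ is an arbitrary probability measure. Constants $C$ depend on $\kappa$ only.

**Remark 2.1.** Let $Y_1=\{2\theta+G(\theta,V)\}/3+Z$, where $V$ and $Z$ are independent standard normal vectors and $G$ is any 1-Lipschitz map. Then (H) holds by convexity of the squared Hellinger distance. Condition (M) holds with $\tau=3Y_1$ and $\kappa^2=10$, by Gaussian concentration. Thus $G$ may be a non-smooth network of any size, and the likelihood may be multimodal.

### 2.2 Smoothed information and local normality

Represent the parameter through a Brownian motion $W$ independent of $a_{n_0}\sim\nu$:

$$
a_t=a_{n_0}+\int_{n_0}^t\frac{dW_u}{u},\qquad \theta^*=a_\infty,\qquad \mathcal F_t=\sigma(a_u:u\le t).
$$

Given $\mathcal F_t$, the parameter has the law $N(a_t,t^{-1}I)$. Consider the smoothed model

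$$
a\mapsto\int f_\theta\,N(a,t^{-1}I)(d\theta).
$$

Let $g_t(y)$ and $J_t$ be its score and Fisher information at $a=a_t$. Equivalently,

$$
g_t(Y_1)=E[s(Y_1,\theta^*)\mid Y_1,\mathcal F_t],\qquad J_t=E[g_tg_t^\top\mid\mathcal F_t].
$$

In particular $g_\infty=s(\cdot,\theta^*)$ and $J_\infty=\mathbb F(\theta^*)$. With $B_t=E[\nabla\mu(\theta^*)\mid\mathcal F_t]$, define

$$
\psi(t)=\frac1pE\big\{\operatorname{tr}J_t+\operatorname{tr}J_t^2+\kappa^{-2}\|B_t\|^2\big\},\qquad 
\omega(t)=t\int_t^\infty\frac{\psi(u)-\psi(t)}{u^2}\,du .
$$

If (M) is not assumed, the term with $B_t$ is omitted. The function $\psi$ is nondecreasing with values in $[0,3]$. The modulus $\omega(t)$ measures how much it grows near the scale $t$.

**Theorem 2.1.** *Suppose (H). Then $\sum_{k\ge0}\omega(2^kn_0)\le6$. For every $x>0$, the set $\{t\ge n_0:\omega(t)>x\}$ is covered by at most $12/x$ dyadic intervals.*

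The next result gives local normality wherever $\omega$ is small. It needs no identifiability.

**Theorem 2.2.** *Suppose (H). Let $n\ge t\ge n_0$ and $\omega(t)\le t/n$. Put*

$$
A=tI+nJ_t,\qquad T=a_t+A^{-1}\sum_{i=1}^ng_t(Y_i).
$$

*Then*

$$
E\,\mathcal K\big(\mathrm{Law}(\theta^*\mid\mathbf Y,\mathcal F_t),\,N(T,A^{-1})\big)\le4p\,(n/t)^{3/2}\omega(t)^{1/2}.
$$

### 2.3 A dimension-free Bernstein–von Mises theorem

We now turn to the actual posterior $\Pi$, which has no access to $\mathcal F_t$. For $t\in[n_0,\infty]$ let $m_t(\theta)=\int g_tf_\theta$ and

$$
D_t^2=nJ_t,\qquad 
\xi_t=D_t^{-1}\sum_{i=1}^n\{g_t(Y_i)-m_t(\theta^*)\},\qquad 
\breve\theta_t=\theta^*+D_t^{-1}\xi_t .
$$

The BvM error per coordinate is

$$
\Delta_n(t)=\frac1p\,E\,\mathcal K\big(\Pi,\,N(\breve\theta_t,D_t^{-2})\big).
$$

For $t=\infty$ the normal law is the classical one, built from $n\mathbb F(\theta^*)$ and $\nabla L(\theta^*)$.

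**Theorem 2.3.** *Suppose (H) and (M), and let $0<\varepsilon\le2^{-24}$. For all integers $n\ge n_0$ outside a union of at most $13\varepsilon^{-5}$ dyadic intervals, the value $t=\varepsilon n$ satisfies*

$$
t\ge n_0,\qquad\omega(t)\le\varepsilon^5. \tag{2.1}
$$

*Whenever (2.1) holds,*

$$
\Delta_n(t)\le C\varepsilon^{1/8}, \tag{2.2}
$$

$$
E|D_t(\bar\theta-\theta^*)-\xi_t|^2+E\|(D_t\Sigma D_t)^{1/2}-I\|^2\le Cp\,\varepsilon^{1/8}, \tag{2.3}
$$

$$
E\Big|\log\int e^{L(\theta)-L(\theta^*)}\frac{\pi(\theta)}{\pi(\theta^*)}\,d\theta+\frac12\log\det(\,D_t^2/2\pi)-\frac{|\xi_t|^2}2\Big|\le Cp\,\varepsilon^{1/4}. \tag{2.4}
$$

These are the BvM, Fisher and integrated Wilks expansions. In the determinant in (2.4), $2\pi$ is the numerical constant. By (2.3), the smallest Bayes risk under squared Euclidean loss equals $\{1+O(\varepsilon^{1/16})\}\,n^{-1}E\operatorname{tr}J_t^{-1}$. We have not tried to optimize the exponents.

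**Remark 2.2.** Exceptional sample sizes cannot be avoided. Let $\pi=N(0,I)$, and let the $j$th coordinate of $Y_1$ be

$$
(2\theta_j+K_j^{-1}\sin K_j\theta_j)/3+Z_j,\qquad Z\sim N(0,I).
$$

Then (H) and (M) hold with $\kappa=3$. Take $n=K_j^2\to\infty$. The posterior of $K_j\theta_j$ approaches the family of densities proportional to $\exp[-\{y-(2x+\sin x)/3\}^2/2]$, $y\in\mathbb R$. Up to translation this family is compact, and it contains no normal law. So the $j$th marginal stays at relative entropy at least some $c>0$ from all normal laws.

Equal $K_j$ give an error of at least $c$ per coordinate at an arbitrarily large $n$. Widely separated $K_j$ give an error of at least $c/p$ at $p$ different scales. Hence the number of exceptional intervals must grow at least like the reciprocal of the accuracy.

#### 2.3.1 Marginal posteriors and credible intervals

Fix any orthonormal coordinate system. Let $\mathrm{TV}_j$ be the total variation distance between the $j$th marginals of $\Pi$ and of $N(\breve\theta_t,D_t^{-2})$. Define

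$$
U_j=\Pi(\theta_j\le\theta_j^*),\qquad 
c_j(\theta^*)=\sup_{0\le\alpha\le1}|P(U_j\le\alpha\mid\theta^*)-\alpha| .
$$

At $\theta^*$, the frequentist coverage of any equal-tailed credible interval for $\theta_j$ is within $2c_j(\theta^*)$ of its nominal level.

**Corollary 2.4.** *Suppose (H) and (M). There is a function $\varrho$, depending only on $\kappa$, with $\varrho(x)\to0$ as $x\to0$, such that for every $t\in[n_0,\infty]$*

$$
\frac1p\sum_jE\,\mathrm{TV}_j^2\le\kappa^2\Delta_n(t),\qquad 
\frac1p\sum_jE\,c_j(\theta^*)\le\varrho\big(\Delta_n(t)+n^{-1}\big).
$$

Thus most credible intervals are confidence intervals at most parameter values.

#### 2.3.2 Extension to a convex parameter set

Suppose (H) and (M) hold only on a closed convex set $\Theta$, and let $P_\Theta$ be the projection onto it. Extend the model to $\mathbb R^p$ by observing $Y_1\sim f_{P_\Theta\theta}$ together with an independent $V\sim N(\theta-P_\Theta\theta,I)$.

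Write $\theta-\theta'=x+z$ with $x=P_\Theta\theta-P_\Theta\theta'$. Since $x^\top z\ge0$, condition (H) persists. The increment of the mean of $\tau+\kappa^2V$ has scalar product with $x+z$ at least

$$
|x|^2-\kappa|x||z|+\kappa^2|z|^2\ge|x+z|^2/4 .
$$

So (M) holds for $4(\tau+\kappa^2V)$, with a larger $\kappa$. On $\Theta$ the variable $V$ is pure noise. Therefore Corollary 2.4 transfers to the prior $\pi(\cdot\mid\Theta)$, with an additional error of order $\pi(\Theta^c)$.

This covers, for instance, logistic regression with Gaussian design on a ball of fixed radius. The dimension then enters only through the requirement that the prior fit into the ball.

### 2.4 Critical sample size. Examples

It remains to decide when $J_t$ can be replaced by $\mathbb F(\theta^*)$. Define

$$
\delta(t)=\frac1pE\operatorname{tr}\big\{\mathbb F(\theta^*)-J_t+\mathbb F(\theta^*)^2-J_t^2\big\},\qquad 
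\delta_\mu(t)=\frac{E\|\nabla\mu(\theta^*)-B_t\|^2}{\kappa^2p}.
$$

The quantity $\delta(t)$ is the information that one observation loses when the parameter is blurred by noise of variance $1/t$. The term $\delta_\mu$ vanishes if $\mu$ is affine. If the model is a canonical exponential family and $\tau$ is a multiple of the sufficient statistic, then $\nabla\mu=c\,\mathbb F$ with $c\le\kappa^2$, and so $\delta_\mu\le\kappa^2\delta$.

**Theorem 2.5.** *Suppose (H) and (M).*

*(i) If $\varepsilon\le2^{-24}$, $t=\varepsilon n\ge n_0$ and $\delta(t)+\delta_\mu(t)\le\varepsilon^5$, then $\Delta_n(\infty)\le C\varepsilon^{1/8}$.*

*(ii) For all $n\ge1$ and $t\ge2n_0$, $\ \delta(t)\le C\{\Delta_n(\infty)+n/t\}$.*

*Consequently, consider a sequence of models and priors, indexed by $l$, with fixed $\kappa$ and $\delta_\mu\le C\delta$. Let $t_l\ge n_{0,l}$. The following are equivalent:*

- *$\Delta_n(\infty)\to0$ whenever $n/t_l\to\infty$;*
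- *$\delta(t)\to0$ whenever $t/t_l\to\infty$.*

A convenient sufficient condition is

$$
E_\theta|s(Y_1,\theta)-s(Y_1,\theta')|^2+\|\mathbb F(\theta)-\mathbb F(\theta')\|^2+\|\nabla\mu(\theta)-\nabla\mu(\theta')\|^2\le\Lambda|\theta-\theta'|^2. \tag{2.5}
$$

Comparing with the values at $\theta'=a_t$ and using (3.2) below gives $\delta+\delta_\mu\le3\Lambda/t$. The classical expansions then hold for **all** $n\gg\Lambda+n_0$.

#### 2.4.1 Location and exponential families

Let $Y_1=\theta+X$, where $X$ is sub-Gaussian with Fisher information at most $I$ and a Lipschitz score. Then $\mathbb F$ and $\nabla\mu$ are constant, and $\Lambda$ is the squared Lipschitz constant.

Next let $f_\theta(y)\propto e^{\theta^\top y-V(y)}$ with $I\preceq\nabla^2V\preceq\kappa I$, and take $\tau=\kappa Y_1$. By the Poincaré inequality, a quadratic form in $Y_1-E_\theta Y_1$ with symmetric matrix $M$ has variance at most $4\|M\|^2$. Hence $\|\partial_v\mathbb F\|\le2|v|$, and (2.5) holds with $\Lambda=5+4\kappa^2$.

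In both cases $\Lambda$ does not depend on $p$. The classical theory holds as $n/n_0\to\infty$, however fast $p$ grows.

#### 2.4.2 A model with critical dimension $p\asymp n$

Let $\pi=N(0,I)$ and

$$
Y_1=\big(\theta+\sqrt2Z,\ x,\ \sin(x^\top\theta)+\sqrt2Z'\big),
$$

where $Z,x\in\mathbb R^p$ and $Z'\in\mathbb R$ are independent standard normal. Take for $\tau$ the first component. Then (2.5) holds with $\Lambda=O(p)$, so the classical theory holds for $n\gg p$.

Direct calculation gives $p^{-1}\operatorname{tr}\mathbb F\ge3/4-1/(4p)$. On the other hand, (A3) gives

$$
\frac{E\operatorname{tr}J_t}{2t}\le\mathcal I(\theta^*;Y_1\mid\mathcal F_t)\le\frac p{4t}+\frac14 .
$$

Thus $\delta(t)\ge1/4-o(1)$ for $t\ll p$. By Theorem 2.5(ii), the classical theory fails for $n\ll p$. Theorem 2.3 still applies in that range, with $J_t\approx I/2$.

## 3 Some auxiliary results and proofs

### 3.1 Smoothed scores

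For a bounded statistic $g$, condition (H) makes $m(\theta)=E_\theta g$ Lipschitz, with

$$
\nabla m=E_\theta[gs^\top],\qquad\nabla m\,\nabla m^\top\preceq\operatorname{Cov}_\theta g. \tag{3.1}
$$

By truncation, (3.1) holds in the Gaussian Sobolev sense for any $g$ that is square integrable under the Gaussian mixture in question. For statistics of the whole sample, $s$ is replaced by $S=\sum_is(Y_i,\theta)$, and the bound acquires a factor $n$.

**Lemma 3.1.** *Let $n_0\le t\le u\le\infty$. Then $J_t\preceq E[J_u\mid\mathcal F_t]\preceq I$, and*

$$
E|g_u-g_t|^2+E\|J_u-J_t\|^2+\kappa^{-2}E\|B_u-B_t\|^2\le p\{\psi(u)-\psi(t)\}.
$$

*With $\bar{\mathbb F}_t=E[\mathbb F(\theta^*)\mid\mathcal F_t]$,*

$$
p\,\delta(t)\le3E|g_\infty-g_t|^2+E\|\mathbb F(\theta^*)-\bar{\mathbb F}_t\|^2. \tag{3.2}
$$

*Under (M), the map $\mu$ is $\kappa$-Lipschitz, the singular values of $B_t$ lie in $[1,\kappa]$, and $J_t\succeq(2\kappa^2)^{-1}I$.*

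*Proof.* Both $g_t(Y_1)$ and $B_t$ are martingales. This gives the first claim, and it identifies the increments of $E\operatorname{tr}J_t$ and $E\|B_t\|^2$. Further,

$$
E\operatorname{tr}(J_u^2-J_t^2)=E\|J_u-J_t\|^2+2E\operatorname{tr}J_t(J_u-J_t),
$$

and the last term is nonnegative. Inequality (3.2) follows from $\operatorname{tr}(\bar{\mathbb F}_t^2-J_t^2)\le2\operatorname{tr}(\bar{\mathbb F}_t-J_t)$.

Under (M), put $d=|\mu(\theta)-\mu(\theta')|$. The Cauchy–Schwarz inequality and (H) give $d\le\frac12|\theta-\theta'|(2\kappa+d)$. So $\mu$ is $\kappa$-Lipschitz. Monotonicity gives $v^\top B_tv\ge1$ for unit vectors $v$. Finally, $B_t=E[\tau g_t^\top\mid\mathcal F_t]$ and $\operatorname{Var}(v^\top\tau\mid\mathcal F_t)\le\kappa^2(1+1/t)$. Hence $1\le2\kappa^2v^\top J_tv$. ∎

From now on, when $t$ is fixed, we drop it from $a,g,m,J,B$. Define

$$
\mathcal A(x)=E[\mu(\theta^*)\mid\mathcal F_t]+B(x-a),\qquad r=\mu-\mathcal A .
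$$

**Lemma 3.2.** *It holds*

$$
E|m(\theta^*)-J(\theta^*-a)|^2\le2p\,\omega(t)/t. \tag{3.3}
$$

*Suppose also (M). Given $\mathcal F_t$, let $X$ be a centered normal vector, independent of $\theta^*$, with covariance at most $\sigma^2I$. Then*

$$
E|r(\theta^*+X)|^2\le Cp\{\omega(t)/t+t\sigma^4\}. \tag{3.4}
$$

*Proof.* We have $E[m(\theta^*)\mid\mathcal F_t]=0$. By (3.1), for $u\ge t$,

$$
M_u:=E[\nabla m(\theta^*)\mid\mathcal F_u]=E[g_tg_u^\top\mid\mathcal F_u].
$$

By (A1), $E\|M_u-J_u\|^2\le E|g_u-g_t|^2$. Lemma 3.1 then gives $E\|M_u-J_t\|^2\le2p\{\psi(u)-\psi(t)\}$. By (A2), the left side of (3.3) equals $\int_t^\infty E\|M_u-J_t\|^2u^{-2}du$. This proves (3.3).

The same argument gives $E|r(\theta^*)|^2\le\kappa^2p\,\omega(t)/t$. The conditional laws of $\theta^*+X$ and $\theta^*$ can be coupled with mean squared distance at most

$$
p\big(\sqrt{t^{-1}+\sigma^2}-\sqrt{t^{-1}}\big)^2\le pt\sigma^4/4 .
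$$

Since $r$ is $2\kappa$-Lipschitz, (3.4) follows. ∎

### 3.2 Proof of Theorem 2.1

Write $\omega(t)=\int_1^\infty\{\psi(tx)-\psi(t)\}x^{-2}dx$. By monotonicity and telescoping,

$$
\sum_k\{\psi(2^kn_0x)-\psi(2^kn_0)\}\le3\lceil\log_2x\rceil .
$$

Also $\int_1^\infty\lceil\log_2x\rceil x^{-2}dx=2$. This proves the first claim. The second follows from it, because $\omega(t')\le2\omega(t)$ for $t\le t'\le2t$. ∎

### 3.3 Proof of Theorem 2.2

Let $\varepsilon=t/n$, and fix a positive $\omega\in[\omega(t),\varepsilon]$. We bound the risk of $T$ from above and the posterior entropy from below.

*Risk.* With $U=\sum_i\{g(Y_i)-m(\theta^*)\}$,

$$
A(T-\theta^*)=\{U-t(\theta^*-a)\}+n\{m(\theta^*)-J(\theta^*-a)\}. \tag{3.5}
$$

Given $\mathcal F_t$, the first term has second moment matrix at most $nJ+tI=A$. By (3.3) and $A\succeq tI$,

$$
E|T-\theta^*|_A^2\le p\,(1+\sqrt{2\omega}/\varepsilon)^2. \tag{3.6}
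$$

*Entropy.* Let $S=\sum_is(Y_i,\theta^*)$ and $S_u=E[S\mid\mathbf Y,\mathcal F_u]$. The observations are independent given $\theta^*$, so $\mathcal I(\theta^*;\mathbf Y\mid\mathcal F_v)\le n\,\mathcal I(\theta^*;Y_1\mid\mathcal F_v)$. By (A3) this reads

$$
\int_v^\infty E|S_u|^2\,\frac{du}{u^2}\le n\int_v^\infty E|g_u|^2\,\frac{du}{u^2}. \tag{3.7}
$$

Take $v=n\sqrt{\varepsilon/\omega}\ge t$ and put $K=E[S_vS_v^\top\mid\mathcal F_t]$. Since $E|S_u|^2$ is nondecreasing, (3.7) gives

$$
E\operatorname{tr}K\le nE\operatorname{tr}J+np\,\omega v/t .
$$

To bound $K$ from below, consider

$$
V=\sum_ig(Y_i)-nE[m(\theta^*)\mid\mathcal F_v].
$$

This vector is determined by $(\mathbf Y,\mathcal F_v)$, so $E[S_vV^\top\mid\mathcal F_t]=E[SV^\top\mid\mathcal F_t]=nJ$. The Gaussian Poincaré inequality and (3.1) give $E[VV^\top\mid\mathcal F_t]\preceq nJ+(n^2/v)I$. Expanding the second moment matrix of $S_v-V$ shows that

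$$
P:=K-nJ+(n^2/v)I\succeq0,\qquad E\operatorname{tr}P\le2np\sqrt{\omega/\varepsilon}.
$$

Now use

$$
\mathcal I(\theta^*;\mathbf Y\mid\mathcal F_t)=\mathcal I(a_v;\mathbf Y\mid\mathcal F_t)+\mathcal I(\theta^*;\mathbf Y\mid\mathcal F_v).
$$

By (A4), the first term is at most $\frac12E\log\det(I+K/t)$. By (A3), the second is at most $np/(2v)$. Moreover,

$$
\log\det(tI+K)\le\log\det(A+P)\le\log\det A+t^{-1}\operatorname{tr}P .
$$

Therefore

$$
h(\theta^*\mid\mathbf Y,\mathcal F_t)\ge\tfrac12E\log\det(2\pi eA^{-1})-\tfrac32p\,\varepsilon^{-3/2}\omega^{1/2}. \tag{3.8}
$$

The relative entropy in the theorem equals

$$
-h(\theta^*\mid\mathbf Y,\mathcal F_t)+\tfrac12E\log\det(2\pi A^{-1})+\tfrac12E|T-\theta^*|_A^2 .
$$

By (3.6), (3.8) and $\omega\le\varepsilon\le1$, it is at most $4p\,\varepsilon^{-3/2}\omega^{1/2}$. Let $\omega$ decrease to $\omega(t)$. ∎

### 3.4 Removing the localization

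In this section and the next, assume (H), (M) and (2.1). Theorem 2.2 represents $\Pi$ as a mixture, over $a$, of nearly normal laws. We must show that these laws nearly coincide.

For a random vector $x$ and a random matrix $M$, put

$$
[\![x]\!]^2=\frac npE|x|^2,\qquad[\![M]\!]^2=\frac1pE\|M\|^2 .
$$

Let $\Gamma=A/n=J+\varepsilon I$. Its eigenvalues lie in $[(2\kappa^2)^{-1},2]$. By Theorem 2.2 and (A5), on an extended probability space,

$$
\theta^*=T+A^{-1/2}Z+R,\qquad[\![R]\!]^2\le C\varepsilon, \tag{3.9}
$$

where $Z$ is standard normal and independent of $(\mathbf Y,a)$.

Draw $(\theta',a')$ from the conditional law of $(\theta^*,a)$ given $\mathbf Y$, conditionally independently of everything else. A prime marks a quantity computed from $(\mathbf Y,\theta',a')$. Note that $Z$ is independent of $(\mathbf Y,a,\theta',a')$.

A continuous strongly monotone map is a bijection, and $\mu^{-1}$ is 1-Lipschitz. So applying $\mu^{-1}$ to the mean of $\tau$ over $n_1$ observations estimates $\theta^*$ with mean squared error at most $\kappa^2p/n_1$. In particular, $[\![\theta^*-\theta']\!]\le2\kappa$.

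**Lemma 3.3.** *For $n/2\le n_1\le n$ and $\mathbf Y^\circ=(Y_1,\dots,Y_{n_1})$, it holds $\mathcal I(a;\theta^*\mid\mathbf Y^\circ)\le Cp\sqrt\varepsilon$.*

*Proof.* Let $X=\theta^*+u^{-1/2}Z_1$ with fresh standard normal noise $Z_1$. By the chain rule and conditional independence,

$$
\mathcal I(a;\theta^*\mid\mathbf Y^\circ)\le\mathcal I(\theta^*;X\mid\mathbf Y^\circ)+\mathcal I(a;\theta^*\mid X).
$$

The first term is at most $u\kappa^2p/(2n_1)$, by the estimator just described. To bound the second, compare the law of $\theta^*$ given $(a,X)$ with $N(X,u^{-1}I)$. This gives the bound $\frac p2\log(1+t/u)$. Take $u=n\sqrt\varepsilon$. ∎

**Proposition 3.4.** *It holds $[\![T-T']\!]^2+[\![\Gamma-\Gamma']\!]^2\le C\varepsilon^{1/8}$.*

*Proof.* Define $b=\mathcal A(T)$ and $Q=B^{-\top}\Gamma B^{-1}$, so that $(2\kappa^4)^{-1}I\preceq Q\preceq2I$. By (3.4) and (3.9),

$$
\mu(\theta^*)=b+BA^{-1/2}Z+R_1,\qquad[\![R_1]\!]^2\le C\varepsilon. \tag{3.10}
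$$

Given $(\mathbf Y,a)$, the middle term has covariance $(nQ)^{-1}$. We first show that $(b,Q)$ is nearly determined by the data, and then return to $(T,\Gamma)$.

*Step 1: a validation sample.* Let $k=\lceil\varepsilon^{1/8}n\rceil$ and $n_1=n-2k\ge n/2$. Put

$$
b_\circ=\mathcal A\Big(a+\Gamma^{-1}n_1^{-1}\sum_{i\le n_1}g(Y_i)\Big).
$$

The pair $(b_\circ,Q)$ depends only on $(a,\mathbf Y^\circ)$, and $[\![b-b_\circ]\!]^2\le Ck/n$. Also $[\![\mu(\theta^*)-b_\circ']\!]\le C$, by (3.10) and the bound on $\theta^*-\theta'$.

Split the remaining $2k$ observations into two equal blocks. Write the block means of $\tau$ as $\tau_j=\mu(\theta^*)+e_j$, $j=1,2$. Define a loss and its estimate:

$$
\ell(x,Q)=n|\mu(\theta^*)-x|_Q^2-\log\det Q,
$$

$$
\hat\ell(x,Q)=n(\tau_1-x)^\top Q(\tau_2-x)-\log\det Q .
$$

Given $(\theta^*,a,\mathbf Y^\circ)$, the errors $e_1,e_2$ are independent and centered. Also $(\mathbf Y,a')$ has the same law as $(\mathbf Y,a)$. Hence

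$$
E\ell(b_\circ,Q)=E\hat\ell(b_\circ,Q)=E\hat\ell(b_\circ',Q'). \tag{3.11}
$$

*Step 2: the estimate is nearly unbiased for the primed pair.* With $w=Q'\{\mu(\theta^*)-b_\circ'\}$,

$$
(\hat\ell-\ell)(b_\circ',Q')=n(F_1+F_2),\qquad F_1=(e_1+e_2)^\top w,\qquad F_2=e_1^\top Q'e_2 .
$$

Let $\mathbf Y^\dagger$ denote the last $2k$ observations. Since $a'$ and $\theta^*$ are independent given $\mathbf Y$, Lemma 3.3 gives

$$
\mathcal I(a';\mathbf Y^\dagger\mid\theta^*,\mathbf Y^\circ)
\le\mathcal I(a';\mathbf Y^\dagger\mid\mathbf Y^\circ)
=\mathcal I(a;\mathbf Y^\dagger\mid\mathbf Y^\circ)
\le\mathcal I(a;\theta^*\mid\mathbf Y^\circ)\le Cp\sqrt\varepsilon .
$$

Take $\lambda=k\varepsilon^{1/4}/(2\kappa^2)$. Let $E_\dagger$ integrate $\mathbf Y^\dagger$ as an i.i.d. sample from $f_{\theta^*}$, with $w$ and $Q'$ held fixed. Condition (M) gives

$$
\log E_\dagger e^{\pm\lambda F_1}\le\lambda^2\kappa^2|w|^2/k,
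$$

$$
E_\dagger e^{\pm\lambda F_2}\le E_\dagger e^{2\lambda^2\kappa^2|e_1|^2/k}\le(1-\sqrt\varepsilon)^{-p/2}.
$$

For the last bound, write $e^{c^2|e_1|^2/2}=E_{Z_1}e^{cZ_1^\top e_1}$ and use (M) again. Apply (A6) conditionally on $(a',\theta^*,\mathbf Y^\circ)$. Since $E|w|^2\le Cp/n$, we obtain $|EF_1|+|EF_2|\le Cp\,\varepsilon^{1/4}/k$. Together with (3.11), this gives

$$
E\ell(b_\circ',Q')-E\ell(b_\circ,Q)\le Cp\,\varepsilon^{1/8}. \tag{3.12}
$$

*Step 3: comparing the losses.* Insert (3.10) in both losses and use the independence of $Z$. The expected log-determinants cancel. So the left side of (3.12) equals

$$
nE|b-b_\circ'|_{Q'}^2-nE|b-b_\circ|_Q^2+E\operatorname{tr}(Q'Q^{-1})-p+O(p\sqrt\varepsilon).
$$

The matrices $Q$ and $Q'$ are exchangeable, so

$$
E\operatorname{tr}(Q'Q^{-1})-p=\tfrac12E\operatorname{tr}\{(Q'-Q)Q^{-1}(Q'-Q)Q'^{-1}\}. \tag{3.13}
$$

This is at least $\frac18E\|Q-Q'\|^2$. Using $[\![b-b_\circ]\!]^2\le C\varepsilon^{1/8}$, we conclude that

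$$
[\![b-b']\!]^2+[\![Q-Q']\!]^2\le C\varepsilon^{1/8}. \tag{3.14}
$$

*Step 4: the centers.* Let $\sigma^2=2\kappa^2/n$ and $\tilde\mu(x)=E\mu(x+\sigma Z_1)$. This deterministic map is strongly monotone with constant one.

Given $a$, let $X\sim N(0,\sigma^2I-A^{-1})$ be independent of the other variables. By (3.9), the vector $\theta^*+X-R$ has the law $N(T,\sigma^2I)$ given $(\mathbf Y,a)$. Thus

$$
\tilde\mu(T)-b=E[r(\theta^*+X-R)\mid\mathbf Y,a].
$$

By (3.4), $[\![\tilde\mu(T)-b]\!]^2\le C\varepsilon$. Since $|T-T'|\le|\tilde\mu(T)-\tilde\mu(T')|$, the bound for $T-T'$ follows from (3.14).

*Step 5: the precisions.* Now let $\sigma^2=1/(n\sqrt\varepsilon)$ and

$$
\beta(x)=\sigma^{-1}E[\mu(x+\sigma Z_1)Z_1^\top].
$$

By (A1), $\|\beta(x)-\beta(y)\|\le\kappa|x-y|/\sigma$. Hence $[\![\beta(\theta^*)-\beta(\theta')]\!]^2\le C\sqrt\varepsilon$.

Also $\beta(\theta^*)-B=\sigma^{-1}E_{Z_1}[r(\theta^*+\sigma Z_1)Z_1^\top]$. By (A1) and (3.4),

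$$
[\![\beta(\theta^*)-B]\!]^2\le C\Big\{\frac{\omega(t)}{t\sigma^2}+t\sigma^2\Big\}\le C\sqrt\varepsilon .
$$

Therefore $[\![B-B']\!]^2\le C\sqrt\varepsilon$. Since $\Gamma=B^\top QB$, the bound for $\Gamma-\Gamma'$ follows from (3.14). ∎

### 3.5 Proof of Theorem 2.3

By Theorem 2.1, the second condition in (2.1) fails on at most $12\varepsilon^{-5}$ dyadic intervals. The range $n_0\le n<n_0/\varepsilon$ adds at most $\lceil\log_2(1/\varepsilon)\rceil\le\varepsilon^{-5}$ more.

Assume (2.1), and write $(\hat\theta,\hat J)=(\breve\theta_t,J_t)$. By (3.3) and (3.5),

$$
[\![T-\hat\theta]\!]^2+[\![\Gamma-\hat J]\!]^2\le C\varepsilon. \tag{3.15}
$$

The posterior depends only on $\mathbf Y$. So the normal law in $\Delta_n(t)$ may be replaced by its primed version:

$$
p\Delta_n(t)=-h(\theta^*\mid\mathbf Y)+\tfrac12E\log\det\{2\pi(n\hat J)^{-1}\}+\tfrac n2E|\theta^*-\hat\theta'|_{\hat J'}^2 .
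$$

Conditioning reduces entropy. By (3.8) and (3.15), the first two terms therefore sum to at most $-p/2+Cp\sqrt\varepsilon$. By (3.9), (3.15) and the independence of $Z$,

$$
nE|\theta^*-\hat\theta'|_{\hat J'}^2\le E\operatorname{tr}(\Gamma'\Gamma^{-1})+Cp\,[\![T-T']\!]^2+Cp\sqrt\varepsilon .
$$

Identity (3.13), applied to $\Gamma$, bounds the trace term by $p+Cp\,[\![\Gamma-\Gamma']\!]^2$. Proposition 3.4 now yields (2.2).

By (A7), for every $t\in[n_0,\infty]$,

$$
E|D_t(\bar\theta-\theta^*)-\xi_t|^2+E\|(D_t\Sigma D_t)^{1/2}-I\|^2\le2p\Delta_n(t). \tag{3.16}
$$

This gives (2.3).

By Bayes' formula, the expression in (2.4) is the log-ratio of the densities of $N(\breve\theta_t,D_t^{-2})$ and $\Pi$ at $\theta^*$. Insert the intermediate laws $\mathrm{Law}(\theta^*\mid\mathbf Y,a)$ and $N(T,A^{-1})$. By (A8), Lemma 3.3 and Theorem 2.2, the two log-ratios involving the first of these laws have mean absolute value at most $Cp\,\varepsilon^{1/4}$. The remaining log-ratio is between two normal densities. By (3.9) and (3.15), it contributes at most $Cp\sqrt\varepsilon$. ∎

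### 3.6 Proof of Corollary 2.4

The matrix $D_t^{-2}$ has condition number at most $2\kappa^2$. The first bound follows from (A9) and Pinsker's inequality.

Suppose the second bound fails. Then there are a sequence of models and a coordinate $j$ in each such that $n\to\infty$, $E\,\mathrm{TV}_j\to0$ and $Ec_j(\theta^*)\ge c>0$. Put

$$
X=(\theta_j^*-\breve\theta_{t,j})\big/\sqrt{(D_t^{-2})_{jj}} .
$$

With $\Phi$ the standard normal distribution function, $|U_j-\Phi(X)|\le\mathrm{TV}_j$. Under the joint law, $U_j$ is exactly uniform. Hence $X$ converges in law to $N(0,1)$. Also $EX^2\le1$.

Given $(\theta^*,a_t)$, the variable $X$ is a sum of $n$ centered i.i.d. terms. Its conditional laws form a tight sequence of random measures. Any subsequential limit $\rho$ has mean measure $N(0,1)$. Almost surely $\rho$ is infinitely divisible, being a limit of $n$-fold convolution powers. It is centered, because $EX^2\le1$ gives uniform integrability.

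A centered infinitely divisible law has moments $m_4\ge3m_2^2$, with equality only if it is normal. Thus

$$
3=Em_4(\rho)\ge3Em_2(\rho)^2\ge3\{Em_2(\rho)\}^2=3 .
$$

Equality throughout forces $\rho=N(0,1)$ almost surely. So the conditional law of $U_j$ given $(\theta^*,a_t)$ tends to the uniform law in probability. Averaging over $a_t$ gives $Ec_j(\theta^*)\to0$, a contradiction. ∎

### 3.7 Proof of Theorem 2.5

Write $\mathbb F=\mathbb F(\theta^*)$.

*(i)* We have $\omega(t)\le\psi(\infty)-\psi(t)=\delta(t)+\delta_\mu(t)$, so (2.1) holds. Moreover,

$$
\breve\theta_\infty-\breve\theta_t=n^{-1}(\mathbb F^{-1}-J^{-1})S+n^{-1}J^{-1}(S-U),
$$

and $E|S-U|^2\le nE|g_\infty-g_t|^2$. By Lemma 3.1, the pair $(\hat\theta,\hat J)=(\breve\theta_\infty,\mathbb F)$ also satisfies (3.15). The proof of (2.2) applies to it unchanged.

*(ii)* Let $\Delta=\Delta_n(\infty)$, and let $\theta'$ be a second posterior draw. By (A5), the normal laws attached to $\theta^*$ and $\theta'$ are each within mean squared Wasserstein distance $Cp\Delta/n$ of $\Pi$. Couple these two laws and apply (A1) to the difference of their covariance matrices. This gives

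$$
E\|\mathbb F^{-1}-\mathbb F(\theta')^{-1}\|^2\le Cp\Delta .
$$

Hence the statistic $\hat{\mathbb F}=E[\mathbb F\mid\mathbf Y]$ satisfies $E\|\hat{\mathbb F}-\mathbb F\|^2\le Cp\Delta$.

By (3.1) for the whole sample, the squared gradients of the entries of $\theta\mapsto E_\theta\hat{\mathbb F}$ sum to at most $np$. The Gaussian Poincaré inequality then gives, for $v\ge n_0$,

$$
E\|\mathbb F-\bar{\mathbb F}_v\|^2\le Cp(\Delta+n/v). \tag{3.17}
$$

The vector $n\bar{\mathbb F}_v(\bar\theta-a_v)$ is determined by $(\mathbf Y,\mathcal F_v)$, and

$$
S-n\bar{\mathbb F}_v(\bar\theta-a_v)=(\mathbb F-\bar{\mathbb F}_v)\mathbb F^{-1}S+n\bar{\mathbb F}_v(\breve\theta_\infty-\bar\theta)+n\bar{\mathbb F}_v(a_v-\theta^*).
$$

By (3.16) and (3.17), it follows that $E|S-S_v|^2\le Cnp(\Delta+n/v)$. Since $E|S|^2=nE|g_\infty|^2$, inequality (3.7) yields

$$
\frac n{2v}E|g_\infty-g_{2v}|^2
\le n\int_v^\infty E|g_\infty-g_u|^2\frac{du}{u^2}
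\le\int_v^\infty E|S-S_u|^2\frac{du}{u^2}
\le\frac{E|S-S_v|^2}v .
$$

Take $v=t/2$ here and $v=t$ in (3.17). Then (3.2) gives (ii).

For the equivalence, apply (i) with each fixed $\varepsilon$ in one direction. In the other, apply (ii) with $n=\lceil\sqrt{t\,t_l}\rceil$. ∎

## Appendix. Standard inequalities

**(A1)** *Bessel's inequality.* If $EVV^\top\preceq I$, then $\|E[UV^\top]\|^2\le E|U|^2$.

**(A2)** *The Clark–Ocone formula.* For $\varphi$ in the Gaussian Sobolev space,

$$
\varphi(\theta^*)-E[\varphi(\theta^*)\mid\mathcal F_t]=\int_t^\infty E[\nabla\varphi(\theta^*)\mid\mathcal F_u]\,\frac{dW_u}u .
$$

It implies the Gaussian Poincaré inequality with constant $1/t$.

**(A3)** *De Bruijn's identity.* With $S_u$ as in Section 3.3,

$$
\mathcal I(\theta^*;\mathbf Y\mid\mathcal F_v)=\frac12\int_v^\infty E|S_u|^2\,\frac{du}{u^2}.
$$

This is the heat-flow formula for Gaussian entropy, applied to the likelihood at each $\mathbf y$ and integrated over $\mathbf y$.

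**(A4)** *Efroimovich's inequality*; see Aras et al. (2019). Suppose a parameter has prior $N(a,\sigma^2I)$ and the data have prior-averaged Fisher information $K$. Then their mutual information is at most $\frac12\log\det(I+\sigma^2K)$.

**(A5)** *Talagrand (1996).* $W_2^2(\rho,N(a,V))\le2\lambda_{\max}(V)\,\mathcal K(\rho,N(a,V))$.

**(A6)** *The Donsker–Varadhan inequality.* $E_PF\le\mathcal K(P,Q)+\log E_Qe^F$.

**(A7)** If $\rho$ has mean $a$ and covariance $V$, then

$$
2\mathcal K(\rho,N(0,I))\ge|a|^2+\operatorname{tr}(V-I)-\log\det V\ge|a|^2+\|V^{1/2}-I\|^2 .
$$

**(A8)** $E_P|\log(dP/dQ)|\le\mathcal K(P,Q)+\sqrt{2\mathcal K(P,Q)}$.

**(A9)** If $N$ is a normal law with covariance $V$, then the coordinate marginals satisfy

$$
\sum_j\mathcal K(\rho_j,N_j)\le\frac{\lambda_{\max}(V)}{\lambda_{\min}(V)}\,\mathcal K(\rho,N).
$$

This is the entropic Brascamp–Lieb inequality (Carlen and Cordero-Erausquin, 2009), applied after standardization to the directions $V^{1/2}u_j$, where $u_j$ are the coordinate vectors. The projections onto these directions sum to at most $V/\lambda_{\min}(V)$.
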